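# Quantum computation with vibrational qubits in a fluctuating optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a universal gate set for qubits stored in the vibrational states of bosons in a shaken optical lattice. Each qubit occupies four atoms, and the pulses act simultaneously on complementary bit patterns. All dynamical phases then cancel exactly, for common-mode fluctuations of any size and time dependence. The process fidelity of the controlled-NOT gate equals a product of four classical transfer probabilities. For chirped shaking we prove, in the multiband Bose-Hubbard model and without the rotating-wave approximation, that the remaining error can be made arbitrarily small. This holds while lattice depth, interaction and addressing power drift within a fixed window, even during a pulse. No refocusing or phase calibration is needed. In exchange, the sites taking part in a gate must see the same potential.

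---

The motion of individual ultracold atoms can now be controlled well enough to carry quantum information. Motional states have been entangled in optical tweezers [1], and fermion pairs in an optical lattice (OL) have stayed coherent for more than ten seconds [2]. Collisional gates have been run on many thousands of atom pairs at once [3].

A qubit formed by the two lowest vibrational states of a lattice site is attractive because it does not rely on spin coherence [4]. Schneider and Saenz showed that shaking the lattice, together with an addressing beam, gives a universal gate set for such qubits, with numerical fidelities above 99% [5]. The qubit frequency, however, is set by the lattice intensity. Their controlled rotation drops from 99.4% to 90.9% for a depth error of 0.1%, and to 31.4% for an error of 1%. These values already omit $z$ rotations, which have to be refocused separately.

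Several partial remedies are known. The pair qubit of Ref. [2] has a splitting that is nearly independent of the depth. The geometric SWAP of Ref. [3] is protected by symmetry, but its entangling version needs a calibrated dynamical phase [6]. Chirped and optimized pulses make vibrational transitions more robust [7]. García-Ripoll and Cirac built universal gates from adiabatic passages with unknown parameters [8]. There, as in later double-passage and echo gates [9], the phase of one part of a sequence cancels that of another, so the parameters must not drift in between. Dynamically corrected gates suppress errors order by order [10]. Decoherence-free subspaces and constant-excitation codes remove collective dephasing of any time dependence [11,12], and transversal gates for such codes have been designed [13]. That analysis places collective single-qubit rotations between the gates, and does not cover unknown conditional phases produced by the gates themselves.

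In this Letter we show that pulses which only transfer *populations* correctly suffice for universal quantum computation. Their phases, including the conditional ones, are cancelled between simultaneous copies of a pulse. The resulting gates have no error floor under slow common-mode noise of finite amplitude. We know of no earlier universal set of OL gates with this property. A related use of opposite coherent errors appears in Ref. [14] for stabilizer measurements.

We measure energies in units of the recoil energy $E_r$, lengths in units of the inverse lattice wave number, and set $\hbar=1$. Four parallel lattices $V_0\sin^2x$ form the legs $r=1,\dots,4$ of a ladder with one boson per site. As in Ref. [5], each site has three vibrational levels along $x$, and the atoms obey a multiband Bose-Hubbard Hamiltonian with repulsive contact interaction. We write $|0\rangle$ and $|1\rangle$ for the ground and first excited state of an isolated site, reversing the labels of Ref. [5].

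Addressing light sets the energy offset and depth of individual sites and the hopping across individual bonds. Open bonds join up to three sites into a *cell*, and an idle site is a cell of its own. In the frame of the shaken lattice a cell evolves under

$$
H(t)=H_0(t,\xi)+f(t,\xi)\cos\theta(t)\,X,\qquad \dot\theta=\omega(t),\tag{1}
$$

where $X$ sums the $x$ coordinates of its atoms relative to the center of the cell. The vector $\xi(t)$ collects the errors of the lattice depth, interaction strength, addressing power and shaking amplitude. The Hamiltonian depends smoothly on it.

We make two idealizations. First, closed bonds carry no hopping. Second, the errors are *common mode*: cells with the same controls have the same Hamiltonian if they are related by a translation, or by the reflection that exchanges the legs $1\leftrightarrow4$ and $2\leftrightarrow3$.

A pulse with propagator $U$ is meant to carry each member $|\alpha\rangle$ of an orthonormal set of at most eight cell states to a member $|\alpha'\rangle$ of another such set. Write

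$$
\langle\alpha'|U|\alpha\rangle=\sqrt{1-p_\alpha}\;e^{i\varphi_\alpha}.\tag{2}
$$

The population errors $p_\alpha$ will be small. Nothing is assumed about the phases $\varphi_\alpha$, which may change from pulse to pulse. For $W=\sum_\alpha e^{i\varphi_\alpha}|\alpha'\rangle\langle\alpha|$ one has

$$
\|(U-W)|\alpha\rangle\|^2=2-2\sqrt{1-p_\alpha}\le2p_\alpha .
$$

On the span of the inputs, $U$ and $W$ therefore differ in norm by at most $4\sqrt p$, where $p$ bounds all $p_\alpha$.

A *layer* applies pulses to all cells simultaneously, with idling counted as a pulse. Expand its ideal input in products of cell inputs. We call the layer *balanced* if, for each kind of pulse, the number $n_\alpha$ of cells with input $\alpha$ is the same in every term. The product of the operators $W$ then acts as the ideal layer times the global phase $\exp(i\sum n_\alpha\varphi_\alpha)$, summed over pulses and inputs. Replacing $U$ by $W$ one cell at a time shows that $L$ balanced layers on $M$ sites give the ideal state up to a global phase $\Phi$ and an error

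$$
\big\||\Psi\rangle-e^{i\Phi}|\Psi_{\rm ideal}\rangle\big\|\le4ML\sqrt p .\tag{3}
$$

No phase enters this bound.

A logical bit $u$ is stored in one column of the ladder as

$$
[u]_a=|u\oplus a_1,\;u\oplus a_2,\;u\oplus a_3,\;u\oplus a_4\rangle .\tag{4}
$$

The default mask is $a=0011$. We also use $b=0101$ and $c=a\oplus b=0110$. Every codeword contains two excitations, so idling is balanced. So is the logical NOT, which flips all four sites. Flipping legs 2 and 3 changes the mask from $a$ to $b$, and flipping legs 2 and 4 changes it from $c$ to $a$. Both layers are balanced, because one of the two flipped sites holds a 0 and the other a 1.

For the controlled-NOT (CNOT), take adjacent columns $[u]_a$ and $[v]_b$. On each leg, apply the same two-site pulse, which flips the target if the control is excited. A sheet of light across the ladder addresses all four cells at once. Since $(a_r,b_r)$ runs through all pairs of bits, the cells receive the inputs $00$, $01$, $10$ and $11$ once each, whatever $u$ and $v$ are. The layer is balanced and yields $[u]_a[u\oplus v]_c$. Four cells are also necessary: if one cell of a balanced layer can receive all four inputs, then each input must be present in every term.

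This gate can be evaluated exactly. The amplitude from the logical input $(u,v)$ to the output $(u\oplus i,\,u\oplus v\oplus j)$ is a product over the legs. Labeling each leg by its input $(m,n)$ gives

$$
A_{ij}=\prod_{m,n\in\{0,1\}}\langle m\oplus i,\;m\oplus n\oplus j\,|U|\,m,n\rangle ,\tag{5}
$$

which does not depend on $u$ and $v$. Projected onto the code, the layer is therefore

$$
\mathcal M=\sum_{ij}A_{ij}\,(\sigma_x^i\otimes\sigma_x^j)\,{\rm CNOT},
$$

with process fidelity $|A_{00}|^2=\prod_{mn}(1-p_{mn})$. For $(i,j)\ne(0,0)$ every factor in Eq. (5) is an error amplitude, so $\sum_{(i,j)\ne(0,0)}|A_{ij}|^2\le\prod_{mn}p_{mn}$. The average fidelity including leakage is [15]

$$
F=\tfrac1{20}\left[{\rm Tr}\,\mathcal M\mathcal M^\dagger+|{\rm Tr}({\rm CNOT}^\dagger\mathcal M)|^2\right],
$$

and we obtain

$$
0\;\le\;F-\prod_{mn}(1-p_{mn})\;\le\;\tfrac15\prod_{mn}p_{mn}.\tag{6}
$$

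The quantum fidelity is thus fixed by the classical truth table of the pulse. Errors that stay inside the code have probability $O(p^4)$, and all others are detectable. Equations (5) and (6) hold for any pulse shape, any number of bands and arbitrarily fast common-mode noise.

The Hadamard gate needs a pulse that creates superpositions. We first contract a column,

$$
|u,u,\bar u,\bar u\rangle\to|0,u,\bar u,0\rangle ,
$$

by controlled flips from leg 2 to leg 1 and from leg 3 to leg 4. These two cells are mirror images and receive the inputs $00$ and $11$, so the layer is balanced. The same pulses expand the column again, with inputs $00$ and $10$. The contracted logical states are $|01\rangle$ and $|10\rangle$ on legs 2 and 3. Let $|\pm\rangle=(|01\rangle\pm|10\rangle)/\sqrt2$. A splitter pulse $Q$, constructed below, carries $|01\rangle\to|+\rangle$ and $|10\rangle\to|-\rangle$. The reversed pulse $Q'$ carries these states back. Both add unknown phases.

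To remove the phases, start an ancilla column in logical $|1\rangle$. Contract it, apply $Q$ and expand it. The input is known, so this prepares logical $|-\rangle$ up to a global phase. With the data qubit written first, continue as follows:

$$
\begin{aligned}
(\lambda_+|+\rangle+\lambda_-|-\rangle)|-\rangle
&\to\lambda_+|+\rangle|-\rangle+\lambda_-|-\rangle|+\rangle\\
&\to\lambda_+|0\rangle|1\rangle+\lambda_-|1\rangle|0\rangle\\
&\to(\lambda_+|0\rangle+\lambda_-|1\rangle)|1\rangle .
\end{aligned}\tag{7}
$$

The first step is a CNOT from the ancilla to the data. In the second, both columns are contracted, receive $Q'$ simultaneously and are expanded. The $Q'$ layer is balanced because one cell holds $|+\rangle$ and the other $|-\rangle$ in each term. The third step is a CNOT from the data to the ancilla. The result is the Hadamard gate, with the ancilla restored.

For the Toffoli gate with controls $u$ and $v$, use CNOT and NOT gates to prepare four blocks of three adjacent columns,

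$$
[u\oplus i]_a\;[0]_a\;[v\oplus j]_a,\qquad i,j\in\{0,1\}.\tag{8}
$$

Apply three layers to all blocks at once:

1. Flip legs 3 and 4 of the outer columns, so that all four legs carry the same control bits.
2. On each leg, flip the middle site if both neighbors are excited.
3. Repeat the first layer.

The middle column now holds $[(u\oplus i)(v\oplus j)]_a$. Changing $u$ or $v$ only permutes the contents of the four blocks, so each layer is balanced. A CNOT adds the middle column of block $(0,0)$ to the target, and the blocks are then uncomputed [16].

Hadamard and Toffoli gates are universal for quantum computation, with one extra qubit carrying the complex amplitudes [17]. Ten ancilla columns serve the whole register, and three CNOTs swap neighboring columns. A circuit of $G$ gates on $N$ qubits therefore has $M=O(N)$ and $L=O(NG)$ in Eq. (3).

It remains to show that $p$ can be made small for fluctuating $\xi$. We use adiabatic pulses of duration $T$. All ramps are smooth functions of $t/T$ whose derivatives vanish at the ends of each stage.

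A flip with zero, one or two controls begins by setting the offsets and depths of the sites while the bonds are closed. The bonds are then opened. The shaking amplitude is raised to $f_0$ at frequency $\omega_*-B$, the frequency is swept to $\omega_*+B$, and the amplitude is lowered to zero. Finally the bonds are closed and the sites are reset. Here $\omega_*$ is the nominal frequency of the transition $\alpha\leftrightarrow\alpha'$ to be driven.

The sweep is governed by the Floquet operator [18]

$$
K=H_0+f\cos\theta\,X-i\omega\,\partial_\theta ,\tag{9}
$$

which acts on $2\pi$-periodic functions of $\theta$. At $f=0$ its eigenvalues are $E_l+q\omega$, with $E_l$ the cell energies and $q$ an integer. We require that $\langle\alpha'|X|\alpha\rangle\neq0$ and that the line is *isolated*. This means that for $|\omega-\omega_*|\le B$ no level belonging to a qubit state meets any other level, except for the one-photon crossing of $\alpha$ and $\alpha'$ inside the interval. The qubit levels of idle sites must have no crossing at all. Only finitely many $q$ are relevant, so these conditions persist for small $\xi$.

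For small $f_0$, degenerate perturbation theory gives the crossing pair the coupling $\frac12f_0\langle\alpha'|X|\alpha\rangle+O(f_0^2)$, which is nonzero. All other gaps stay open. Each qubit state thus lies on a simple eigenvalue of $K$ throughout the sweep. The two crossing branches keep their energetic order and so exchange $\alpha$ and $\alpha'$. The other branches return to their initial states.

Isolated lines exist. Consider first closed bonds, with $\omega$ equal to the target frequency $\omega_t$. A level with a different distribution of atoms over the sites can be moved by the site offsets. A level in which a site other than the target has changed its vibrational state can be moved by the depth of that site. For generic settings, which may be arbitrarily close to uniform, none of these levels is resonant with a qubit state. The same holds for idle sites. If only the target changes, anharmonicity puts its third level strictly between $\omega_t$ and $2\omega_t$ above the ground state. The only resonances left are the $0\leftrightarrow1$ lines of the target, one for each value of the controls, and their dipole matrix element is nonzero.

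Now open the bonds, with hopping amplitudes $J_0$ and $J_1$ in the two qubit bands. Let $U_{ll'}$ be the interaction energy of two atoms in levels $l$ and $l'$ of one site, taken small compared with the anharmonicity. For nearly equal sites, second-order perturbation theory [19] shifts $|ll\rangle$ by $-4J_l^2/U_{ll}$, and each of $|01\rangle$ and $|10\rangle$ by $-(J_0^2+J_1^2)/U_{01}$. The conditional frequency shift $\chi$ of a bond and the coupling $\kappa$ between $|01\rangle$ and $|10\rangle$ are therefore

$$
\chi=-\frac{4J_0^2}{U_{00}}-\frac{4J_1^2}{U_{11}}+\frac{2(J_0^2+J_1^2)}{U_{01}},\qquad
\kappa=-\frac{2J_0J_1}{U_{01}}.\tag{10}
$$

In a deep lattice $U_{00}:U_{01}:U_{11}\approx1:1:\frac34$, which gives $\chi\approx-(2J_0^2+\frac{10}{3}J_1^2)/U_{00}<0$. Each excited control lowers the target frequency. The line with all controls excited is thus separated from the others. If the hopping is small compared with the site detunings, no other resonance reaches this line, and no levels of qubit states cross while the bonds open.

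The splitter $Q$ needs no shaking. With the bond between legs 2 and 3 closed, the two qubit frequencies are detuned by a small $\delta$, so that $|01\rangle$ lies below $|10\rangle$. The bond is opened, $\delta$ is brought to zero, and the bond is closed again. Between the legs $J_0=J_1$, so $\kappa<0$. To leading order the doublet has the gap $\sqrt{\delta^2+4\kappa^2}$, and all other levels are at least about $U_{01}$ away. In the last stage the cell is mirror symmetric. The lower state is even and the upper one is odd, and each is isolated within its symmetry sector. They end exactly in $|+\rangle$ and $|-\rangle$, whatever the values of $J$ and $U$.

We now fix these settings and a closed ball of errors $\xi$ on which all the gaps stay open. This window does not depend on $T$ or on the desired accuracy. Let $\xi(t)$ be any function in the window with

$$
|d^j\xi/dt^j|\le c_j\,t_0^{-j}\quad(j\ge1),\qquad 1\le t_0\le T .
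$$

Fix an order $k$, and let $\nu$ be the largest value of $|d^j\xi/dt^j|$ for $1\le j\le k$.

In each stage the state should follow a simple eigenvalue $\varepsilon_0$ of $K$, with normalized eigenvector $\psi_0$. Without shaking, $K$ is replaced by $H_0$, taken site by site while the sites are being set and within a mirror sector where needed. By compactness the gap has a positive lower bound. Following the superadiabatic method [20], define $\psi_j\perp\psi_0$ and $\varepsilon_j$ for $1\le j\le k$ by

$$
\varepsilon_j=-i\langle\psi_0|\partial_t\psi_{j-1}\rangle,\qquad
(K-\varepsilon_0)\psi_j=i\partial_t\psi_{j-1}+\sum_{l=1}^{j}\varepsilon_l\psi_{j-l}.\tag{11}
$$

The scalar product includes an average over $\theta$. The first equation makes the right side of the second orthogonal to $\psi_0$, so the gap guarantees a solution. The second is an ordinary differential equation in $\theta$ with $\omega>0$, so $\psi_j$ is smooth in $\theta$ and in the parameters. Each term of $\psi_j$ and $\varepsilon_j$ contains $j$ time derivatives and is $O(t_0^{-j})$, uniformly in $\theta$. The sums $\psi=\sum_{j\le k}\psi_j$ and $\varepsilon=\sum_{j\le k}\varepsilon_j$ satisfy

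$$
(i\partial_t+\varepsilon-K)\psi=i\partial_t\psi_k+\sum_{\substack{l,j\le k\\ l+j>k}}\varepsilon_l\psi_j=O(t_0^{-k-1}).\tag{12}
$$

The scalar product of Eq. (12) with $\psi$ gives ${\rm Im}\,\varepsilon=-\partial_t\ln\|\psi\|+O(t_0^{-k-1})$. Hence $\exp(-i\int\varepsilon\,dt)$ stays bounded when $Tt_0^{-k-1}\le1$. In the opposite case the bound below is trivial.

The vector $\exp(-i\int\varepsilon\,dt)\,\psi(t,\theta(t))$ thus solves the Schrödinger equation for Eq. (1) up to a source of size $O(t_0^{-k-1})$. By unitarity it differs from an exact solution by $O(Tt_0^{-k-1})$. At the ends of a stage the derivatives of the controls vanish, so $\psi-\psi_0=O(\nu)$ there. Summing over the stages gives $\sqrt p=O(\nu+Tt_0^{-k-1})$. With Eq. (3) we arrive at the main result: every circuit of $G$ gates on $N$ qubits is executed with

$$
\big\||\Psi\rangle-e^{i\Phi}|\Psi_{\rm ideal}\rangle\big\|\le C_k\,N^2G\left(\nu+\frac{T}{t_0^{\,k+1}}\right).\tag{13}
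$$

The constant $C_k$ depends on the pulse shapes, the window and the $c_j$, but not on the circuit, on $T$ or on the noise history.

For static errors $\nu=0$ and $t_0=T$, so the error falls faster than any power of $T$. For noise of fixed amplitude with $t_0=T^\eta$ and $0<\eta\le1$, the choice $k\ge1/\eta$ gives an error $O(T^{-\eta})$. Such noise can fluctuate many times within one pulse and randomize all the phases $\varphi_\alpha$.

The proof does not give the width of the window. To estimate the time scales we describe the CNOT pulse by two independent two-level lines in the rotating-wave approximation, with static errors. The driven line is displaced from $\omega_*$ by at most $D<|\chi|/2$, and the other line stays at least $|\chi|-D$ away. For the pulse

$$
H=\tfrac12[\Delta+B\tanh(t/\tau)]\,\sigma_z+\tfrac12\Omega\,{\rm sech}(t/\tau)\,\sigma_x ,
$$

where $\Delta$ is the displacement of a line, the transition probability is [21]

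$$
P=\frac{\cosh\pi B\tau-\cos\!\big(\pi\tau\sqrt{\Omega^2-B^2}\big)}{\cosh\pi B\tau+\cosh\pi\Delta\tau}.\tag{14}
$$

Choose $B=|\chi|/2$ and $\Omega\ge B$. The driven line has $1-P\le(1+\cosh\pi D\tau)/\cosh\pi B\tau$, and the other has $P\le(1+\cosh\pi B\tau)/\cosh[\pi(2B-D)\tau]$. Both are at most $4\cosh^2(\pi D\tau/2)\,e^{-\pi B\tau}$. Cutting the pulse at $t=\pm T/2$ changes the amplitudes by at most the integral of the omitted coupling. Therefore

$$
\sqrt p\le2\cosh(\pi D\tau/2)\,e^{-\pi|\chi|\tau/4}+2\Omega\tau\,e^{-T/2\tau},\qquad 1-F\le4p.\tag{15}
$$

Table I evaluates this bound for $|\chi|=0.3$. Near the avoided crossing with a repulsively bound pair used in Ref. [5], the shift is about $\sqrt2J_1$. The assumed value thus corresponds to lowering the barrier inside the cell to roughly $10E_r$, where $J_1\approx0.25$. The shorter pulse lasts about 0.8 ms for $^7$Li in a 300 nm lattice.

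The comparison in Table I is only indicative. Our entries assume that the other lines can be kept at this distance, and they exclude the ramps and mask changes. We have not simulated the multiband dynamics. On the other hand, our entries include all phase errors.

**Table I.** Two-qubit infidelity $1-F$ for static errors of the lattice depth. The first row is the numerical result of Ref. [5]. The others are the upper bounds (15) for $|\chi|=0.3$, $0.15\le\Omega\le0.165$ and $D=\sqrt{V_0}\,|\delta V_0|/V_0$ with $V_0=29.16$.

| Depth error | 0.01% | 0.1% | 1% |
|---|---|---|---|
| Ref. [5], $T=400$ | $8\times10^{-3}$ | $9.1\times10^{-2}$ | $0.69$ |
| $\tau=28$, $T=392$ | $5.0\times10^{-4}$ | $5.1\times10^{-4}$ | $2.2\times10^{-3}$ |
| $\tau=56$, $T=1120$ | $3\times10^{-6}$ | $3\times10^{-6}$ | $5\times10^{-6}$ |

The protection does not extend to photon scattering, to transitions driven by noise at the gap frequencies, or to differences between cells. A term $\delta H$ that violates our two idealizations adds at most $\int\|\delta H\|\,dt$ to Eq. (13). For example, a relative depth mismatch of $10^{-5}$ between two legs produces a phase of about $0.02$ during the shorter pulse. Stability in time is thus exchanged for uniformity over the few sites of a gate.

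Geometry can help here. Four legs at the corners of a square around the axis of the lattice beam are equivalent for any beam profile that shares the two mirror planes of the square. With eight legs and palindromic masks, each CNOT input occurs on a mirror pair of legs, so a transverse gradient cancels to first order.

The register is initialized from a Mott insulator by flipping legs 3 and 4. It is read out as in Ref. [5], by removing the excited atoms and imaging the rest. A column that shows neither allowed pattern signals an error.

In conclusion, vibrational qubits in a shaken OL admit universal gates whose accuracy depends only on population transfer. Four atoms per qubit suffice to cancel all common-mode dynamical phases exactly, including the conditional ones. With chirped shaking, the remaining error can be made arbitrarily small within a fixed window of drifting parameters. Since only transfer probabilities matter, pulses can be optimized and tested with population measurements alone. It would be useful to carry out this optimization for realistic potentials, and to find a Hadamard gate that also tolerates static differences between sites.

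---

[1] A. L. Shaw *et al.*, Science **388**, 845 (2025).

[2] T. Hartke, B. Oreg, N. Jia, and M. Zwierlein, Nature **601**, 537 (2022).

[3] Y. Kiefer *et al.*, Nature **652**, 609 (2026); arXiv:2507.22112.

[4] K. Eckert *et al.*, Phys. Rev. A **66**, 042317 (2002); F. W. Strauch *et al.*, Phys. Rev. A **77**, 050304 (2008).

[5] P.-I. Schneider and A. Saenz, arXiv:1103.4950.

[6] G. Xu, C. Zhang, X. Zeng, and Z. Zhu, arXiv:2611.37367.

[7] M. Hallaji *et al.*, arXiv:1510.09186; B. Khani *et al.*, arXiv:1111.1708.

[8] J. J. García-Ripoll and J. I. Cirac, Phys. Rev. Lett. **90**, 127902 (2003).

[9] I. I. Beterov *et al.*, arXiv:1212.1138; A. Mitra *et al.*, arXiv:1911.04045; Z. Jia *et al.*, arXiv:2608.26446.

[10] K. Khodjasteh, D. A. Lidar, and L. Viola, Phys. Rev. Lett. **104**, 090501 (2010).

[11] P. Zanardi and M. Rasetti, Phys. Rev. Lett. **79**, 3306 (1997); D. A. Lidar, I. L. Chuang, and K. B. Whaley, Phys. Rev. Lett. **81**, 2594 (1998). For holonomic gates in such subspaces see L.-A. Wu, P. Zanardi, and D. A. Lidar, Phys. Rev. Lett. **95**, 130501 (2005).

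[12] Y. Ouyang, arXiv:2010.00538; J. Hu, Q. Liang, N. Rengaswamy, and R. Calderbank, arXiv:2011.00197.

[13] C.-Y. Lai, P.-H. Liou, and Y. Ouyang, arXiv:2507.10395.

[14] D. M. Debroy, M. Li, M. Newman, and K. R. Brown, Phys. Rev. Lett. **121**, 250502 (2018).

[15] L. H. Pedersen, N. M. Møller, and K. Mølmer, Phys. Lett. A **367**, 47 (2007).

[16] C. H. Bennett, IBM J. Res. Dev. **17**, 525 (1973).

[17] Y. Shi, Quantum Inf. Comput. **3**, 84 (2003); D. Aharonov, arXiv:quant-ph/0301040.

[18] H. Sambe, Phys. Rev. A **7**, 2203 (1973); S. Guérin and H. R. Jauslin, Adv. Chem. Phys. **125**, 147 (2003). For chirped population transfer with static parameter errors see R. Liang, U. Boscain, and M. Sigalotti, arXiv:2501.12357.

[19] L.-M. Duan, E. Demler, and M. D. Lukin, Phys. Rev. Lett. **91**, 090402 (2003).

[20] M. V. Berry, Proc. R. Soc. Lond. A **414**, 31 (1987); G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

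[21] Yu. N. Demkov and M. Kunike, Vestn. Leningr. Univ. Fiz. Khim. **16**, 39 (1969); F. T. Hioe and C. E. Carroll, Phys. Rev. A **32**, 1541 (1985).
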